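\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\norm}[1]{\|#1\|}
\newcommand{\scpr}[1]{\langle #1\rangle}
\newcommand{\transp}{\mathsf{T}}
\newcommand{\dint}{\,\mathrm{d}}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\linh}{span}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\sgn}{sgn}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title{Isotropic constants and Voronoi cells}
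\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove the symmetric strong isotropic constant conjecture, in every dimension and with its equality case, for all graphical zonotopes and, more generally, for the Voronoi cells of all lattices that have a diagonally dominant Gram matrix. The proof rests on a sharp bound for the second moment of a Voronoi cell in terms of the canonical filtration of the lattice. We establish this bound for diagonally dominant lattices and for the lattices of all space-filling zonotopes. In particular, $\Z^n$ is the worst quantizer among the semistable lattices of either class. The conjecture for arbitrary symmetric bodies remains open.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Let $K\subset\R^n$ be a convex body, i.e., a compact convex set with interior points, and let $A_K$ be the covariance matrix of the uniform distribution on $K$. The \textit{isotropic constant} of $K$ is the affine invariant $L_K$ defined by
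\[
L_K^{2n}=\frac{\det A_K}{(\vol K)^2}.
\]

Bourgain \cite{bou86} asked whether $L_K$ is bounded independently of $K$ and $n$. Klartag and Lehec \cite{kl25}, using an estimate of Guan \cite{gua24}, showed that it is. The next task is to find the extremal bodies. A recent preprint by OpenAI \cite{oai26} announces that simplices are the only maximizers among all convex bodies. For centrally symmetric $K$, the \textit{symmetric strong isotropic constant conjecture} predicts that the cube $C_n$ is extremal:
\begin{equation}\label{eq_conj}
L_K\le L_{C_n}=\frac1{\sqrt{12}}.
\end{equation}
This is known in the plane \cite{mec05} and open for $n\ge3$. The Gaussian transport method of \cite{oai26}, as simplified by Kipp and Milman \cite{km26}, comes close but does not reach the cube. The best bound we know is $L_K\le 1.013/\sqrt{12}$, which follows from Shao's estimate \cite[Prop.~2.2]{sha26}.

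Exact results in arbitrary dimension are scarce. Building on Rademacher \cite{rad16} and on Campi, Colesanti and Gronchi \cite{ccg99}, Kipp \cite{kip24} restricted the boundary structure of polytopal maximizers and settled \eqref{eq_conj} for the following class.

\begin{theorem}[Kipp]\label{thm_kipp}
Every zonotope $Z\subset\R^n$ with at most $n+1$ generators satisfies \eqref{eq_conj}, with equality only for parallelepipeds.
\end{theorem}

Let $G$ be a connected simple graph on $\{0,\dots,n\}$ with edge weights $t_{ij}>0$, and put $e_0\coloneqq0\in\R^n$. The corresponding \textit{graphical zonotope} is
\[
Z(G,t)\coloneqq\sum_{ij\text{ edge of }G}t_{ij}\Big[-\frac{e_i-e_j}2,\frac{e_i-e_j}2\Big]\subset\R^n.
\]
Up to affine maps, the zonotopes in Theorem \ref{thm_kipp} are those of the graphs with at most one cycle. Complete graphs give the permutohedra and their deformations, which have $n(n+1)/2$ generators. Our first result covers all graphs.

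\begin{theorem}\label{thm_graph}
Every graphical zonotope $Z(G,t)$ satisfies \eqref{eq_conj}. Equality holds if and only if $G$ is a tree.
\end{theorem}

We obtain this from a statement about lattices. The \textit{Voronoi cell} $V(\Lambda)$ of a lattice $\Lambda$ consists of the points for which $0$ is a nearest lattice point. We call $\Lambda$ \textit{diagonally dominant} if it has a basis whose Gram matrix satisfies
\[
q_{ii}\ge\sum_{j\ne i}|q_{ij}|\quad\text{for all }i.
\]
This class contains the lattices of Voronoi's first kind \cite{cs92}, the root lattices $D_n$ and a neighborhood of $\Z^n$ in the space of all lattices. In general, its Voronoi cells are not zonotopes. A lattice is \textit{rectangular} if it has an orthogonal basis.

\begin{theorem}\label{thm_dd}
The Voronoi cell of every diagonally dominant lattice $\Lambda$ satisfies \eqref{eq_conj}. Equality holds if and only if $\Lambda$ is rectangular.
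\end{theorem}

The proof does not vary $L_K$ itself. It works with the \textit{second moment}
\[
\Phi(\Lambda)\coloneqq\E\norm X^2,\qquad X\text{ uniformly distributed on }V(\Lambda),
\]
which is the mean squared error of $\Lambda$ as a quantizer. Let $D(\Lambda)$ be the Gram determinant of $\Lambda$, and call $D(\Lambda)^{1/\rk\Lambda}$ its \textit{scale}. A lattice is \textit{semistable} if no non-zero sublattice has a smaller scale. By Stuhler \cite{stu76} and Grayson \cite{gra84}, every lattice has a unique \textit{canonical filtration}
\begin{equation}\label{eq_filtration}
\Lambda=\Gamma_0\supset\Gamma_1\supset\dots\supset\Gamma_m=\{0\}
\end{equation}
by primitive sublattices such that the quotients $\Gamma_{k-1}/\Gamma_k$ are semistable, with ranks $d_k\ge1$ and scales $\lambda_1>\dots>\lambda_m$. We set
\[
H(\Lambda)\coloneqq d_1\lambda_1+\dots+d_m\lambda_m .
\]
The next result also covers \textit{zonotopal} lattices (Definition \ref{def_classes}). Up to affine maps, their Voronoi cells are exactly the zonotopes that tile space by translations \cite{mcm75,erd99}.

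\begin{theorem}\label{thm_moment}
If $\Lambda$ is diagonally dominant or zonotopal, then
\[
\Phi(\Lambda)\le\frac{H(\Lambda)}{12},
\]
with equality if and only if $\Lambda$ is rectangular.
\end{theorem}

\begin{corollary}\label{cor_stable}
Let $\Lambda\subset\R^n$ be a semistable lattice of covolume $1$ that is diagonally dominant or zonotopal. Then $\Phi(\Lambda)\le n/12$, and $V(\Lambda)$ satisfies \eqref{eq_conj}. In both inequalities, equality holds only if $\Lambda$ is isometric to $\Z^n$.
\end{corollary}

The idea of maximizing a lattice functional with the help of the canonical filtration comes from Shapira and Weiss \cite{sw16} and from Regev and Stephens-Davidowitz \cite{rsd24}. The latter authors bound second moments of semistable lattices in terms of isotropic constants. Together with \cite{mag20,sw16}, their argument shows that \eqref{eq_conj} for all Voronoi cells would imply Minkowski's conjecture on products of inhomogeneous linear forms.

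We argue in the opposite direction and use no bound on isotropic constants as input. Our main tools are two inequalities that compare a lattice with a hyperplane sublattice, one for $\Phi$ (Section \ref{sect_layers}) and one for $H$ (Section \ref{sect_filtration}). In Section \ref{sect_extremals} we combine them with a first-order condition to prove Theorem \ref{thm_moment}. Section \ref{sect_dd} shows that the canonical filtration of a diagonally dominant lattice stays within this class, which gives Theorem \ref{thm_dd}. Zonotopes are treated in Section \ref{sect_zonotopes}.

We do not prove \eqref{eq_conj} for all symmetric bodies, all zonotopes or all Voronoi cells. For space-filling zonotopes that are not graphical, our result on $L_K$ requires semistability. Remark \ref{rem_open} explains where the method stops.

\section{Second moments and lattice layers}\label{sect_layers}

A lattice $\Lambda$ is always regarded as a subset of its linear span $E$, and $\Lambda^*\subset E$ is its dual. We write $\pi_F$ for the orthogonal projection onto a subspace $F$. A sublattice $\Gamma$ with span $F$ is \textit{primitive} if $\Gamma=\Lambda\cap F$, and then $\Lambda/\Gamma\coloneqq\pi_{F^\bot}\Lambda$. In this case,
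\[
D(\Lambda)=D(\Gamma)D(\Lambda/\Gamma),\qquad(\Lambda/\Gamma)^*=\Lambda^*\cap F^\bot,\qquad\Gamma^*=\pi_F\Lambda^*.
\]
The zero lattice has $D=1$ and $\Phi=H=0$. Throughout, $X$ is uniformly distributed on $V(\Lambda)$. Since $V(\Lambda)$ is a fundamental domain, $\Phi(\Lambda)$ is the mean of $\dist(\cdot,\Lambda)^2$ on $E/\Lambda$.

We begin with two standard facts; compare \cite{zf96} and \cite{aa23,rsd24}.

\begin{lemma}\label{lemma_basic}
Let $\Lambda$ be a lattice.
\begin{enumerate}
\item For $w\in E$, the function $s\mapsto\Phi\big((I+sww^\transp)^{1/2}\Lambda\big)$ has derivative $\E\scpr{w,X}^2$ at $s=0$.
\item If $\Gamma\subset\Lambda$ is a primitive sublattice with span $F$, then $\E\norm{\pi_FX}^2\le\Phi(\Gamma)$.
\end{enumerate}
\end{lemma}

\begin{proof}
The function in (1) equals $\E\min_{v\in\Lambda}\big(\norm{X-v}^2+s\scpr{w,X-v}^2\big)$. For small $|s|$, the minimum can be restricted to a fixed finite set. At $s=0$, it is almost surely attained only by $v=0$. Dominated convergence gives (1).

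The set $V(\Gamma)+V(\Lambda/\Gamma)$ is a fundamental domain of $\Lambda$, so $\E\norm X^2\le\Phi(\Gamma)+\Phi(\Lambda/\Gamma)$. The vector $\pi_{F^\bot}X$ is uniformly distributed modulo $\Lambda/\Gamma$, so $\E\norm{\pi_{F^\bot}X}^2\ge\Phi(\Lambda/\Gamma)$. Subtracting gives (2).
\end{proof}

A primitive vector $w\in\Lambda^*$ divides $\Lambda$ into translates of $\Lambda\cap w^\bot$, which are $1/\norm w$ apart. The product domain from the last proof gives $\Phi(\Lambda)\le\Phi(\Lambda\cap w^\bot)+1/(12\norm w^2)$. Since $\scpr{w,X}$ is uniformly distributed modulo $1$, we have $\E\scpr{w,X}^2\ge1/12$. The following inequality is therefore a refinement of this bound.

\begin{proposition}\label{prop_layer}
For every lattice $\Lambda$ and every primitive $w\in\Lambda^*$,
\[
\Phi(\Lambda)\le\Phi(\Lambda\cap w^\bot)+\frac1{\norm w^2}\Big(\frac16-\E\scpr{w,X}^2\Big).
\]
\end{proposition}

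\begin{proof}
After scaling, we may assume $\norm w=1$. Put $\Lambda_0\coloneqq\Lambda\cap w^\bot$ and fix $y\in V(\Lambda_0)$. For $k\in\Z$, let $g_k=g_k(y)$ be the squared distance from $y+kw$ to the layer $\{v\in\Lambda\mid\scpr{w,v}=k\}$. Each layer is a translate of $\Lambda_0$. Hence the $g_k$ are bounded by a constant that depends only on $\Lambda_0$, and the mean of $g_k(y)$ over $y$ is $\Phi(\Lambda_0)$. We have
\begin{equation}\label{eq_envelope}
\dist(y+sw,\Lambda)^2=\min_{k\in\Z}\big(g_k+(s-k)^2\big).
\end{equation}
Outside a discrete set of values $s$, there is a unique minimizer $k(s)$. It is non-decreasing in $s$, and $|s-k(s)|$ is bounded uniformly in $s$ and $y$.

Let $h_k(s)\coloneqq g_k+2(s-k)^2$. If $x$ is the difference between $y+sw$ and a nearest lattice point, then $h_{k(s)}(s)=\norm x^2+\scpr{w,x}^2$. We claim that, uniformly in $y$,
\begin{equation}\label{eq_line}
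\int_0^Nh_{k(s)}(s)\dint s\le\sum_{k=0}^{N-1}g_k+\frac N6+O(1)\qquad\text{as }N\to\infty.
\end{equation}
The set $V(\Lambda_0)+[0,Nw]$ is a union of $N$ fundamental domains of $\Lambda$. Averaging \eqref{eq_line} over $y$ and dividing by $N$ thus gives $\Phi(\Lambda)+\E\scpr{w,X}^2\le\Phi(\Lambda_0)+1/6$, as required.

To prove \eqref{eq_line}, let $k<k'$ be consecutive values of $k(s)$, with the jump at $s=\sigma$. Write $a\coloneqq\sigma-k$, $b\coloneqq k'-\sigma$ and $j\coloneqq a+b=k'-k$. Let $f$ be the value of \eqref{eq_envelope} at $\sigma$, so that $g_k=f-a^2$ and $g_{k'}=f-b^2$. With oriented integrals,
\[
\int_k^\sigma h_k+\int_\sigma^{k'}h_{k'}=ag_k+bg_{k'}+\frac23(a^3+b^3)=jf-\frac{a^3+b^3}3 .
\]
By \eqref{eq_envelope}, we have $g_{k+l}\ge f-(a-l)^2$ for $0\le l\le j$. The trapezoidal rule overestimates the integral of a monic quadratic polynomial by exactly $1/6$ on each unit interval. Therefore,
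\[
\sum_{l=0}^{j-1}\frac{g_{k+l}+g_{k+l+1}}2\ge jf-\int_0^j(a-l)^2\dint l-\frac j6=\int_k^\sigma h_k+\int_\sigma^{k'}h_{k'}-\frac j6 .
\]
Now sum over all pairs $k<k'$ of consecutive values with $0\le k<N$. The two integrals of each $h_k$ combine to its integral over the interval on which $k(s)=k$. The terms at the two ends are bounded, and \eqref{eq_line} follows.
\end{proof}

\section{The canonical filtration}\label{sect_filtration}

In this section, we show that $H$ satisfies an inequality of the same form as in Proposition \ref{prop_layer}, but in the opposite direction, provided that $w$ is short.

Let $\Lambda$ have rank $n$. Consider a chain \eqref{eq_filtration} of primitive sublattices with semistable quotients, whose scales $\lambda_k$ may for the moment be in any order. The spans $E_k$ of the quotients $\Gamma_{k-1}/\Gamma_k$ form an orthogonal decomposition of $E$. We set
\[
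S\coloneqq\sum_{k=1}^m\lambda_k\pi_{E_k}\qquad\text{and}\qquad N_k\coloneqq\Lambda^*\cap\Gamma_k^\bot.
\]
The lattice $N_k/N_{k-1}\subset E_k$ is dual to $\Gamma_{k-1}/\Gamma_k$, so it is semistable with scale $1/\lambda_k$. For the canonical filtration, we write $S_\Lambda$ instead of $S$. Then $\tr S_\Lambda=H(\Lambda)$ and $\det S_\Lambda=D(\Lambda)$.

For a sublattice $M\subset\Lambda^*$, let $M^{(k)}$ be its projection onto $E_k\oplus\dots\oplus E_m$. Then $M_k\coloneqq M^{(k)}\cap E_k$ is a sublattice of $N_k/N_{k-1}$, and the ranks $j_k\coloneqq\rk M_k$ add up to $\rk M$. An orthogonal projection maps $M^{(k)}/M_k$ bijectively onto $M^{(k+1)}$, and hence
\begin{equation}\label{eq_graded}
D(M^{(k)})\ge D(M_k)\,D(M^{(k+1)})\ge\lambda_k^{-j_k}D(M^{(k+1)}).
\end{equation}

\begin{lemma}\label{lemma_abel}
Let $N_1,\dots,N_m$ belong to the canonical filtration of $\Lambda$, and let $n_k\coloneqq\rk N_k$. If $\mu_1,\dots,\mu_n>0$ satisfy $\mu_1\cdots\mu_{n_k}\ge1/D(N_k)$ for all $k$, then $H(\Lambda)\le\mu_1+\dots+\mu_n$.
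\end{lemma}

\begin{proof}
Put $\sigma_k\coloneqq\log\big(\mu_1\cdots\mu_{n_k}D(N_k)\big)\ge0$, $\sigma_0\coloneqq0$ and $\lambda_{m+1}\coloneqq0$. We have $1/D(N_k)=\lambda_1^{d_1}\cdots\lambda_k^{d_k}$ and $\mu-\lambda\ge\lambda\log(\mu/\lambda)$. Thus
\[
\sum_{i=1}^n\mu_i-H(\Lambda)\ge\sum_{k=1}^m\lambda_k(\sigma_k-\sigma_{k-1})=\sum_{k=1}^m(\lambda_k-\lambda_{k+1})\sigma_k\ge0.\qedhere
\]
\end{proof}

\begin{lemma}\label{lemma_H}
Let $\Lambda$ be a lattice.
\begin{enumerate}
\item If $P$ is linear and $P\Lambda$ is a lattice, then $H(P\Lambda)\le\tr(P^\transp PS_\Lambda)$.
\item If $\tilde b_1,\dots,\tilde b_n$ is the Gram--Schmidt orthogonalization of a basis of $\Lambda$, then $H(\Lambda)\le\sum_i\norm{\tilde b_i}^2$.
\end{enumerate}
\end{lemma}

\begin{proof}
Call a positive definite operator $C$ on $E$ \textit{admissible} for $\Lambda$ if $D(C^{1/2}M)\ge1$ for all sublattices $M\subset\Lambda^*$. The operator $S$ of any chain with semistable quotients is admissible. Indeed, we can apply \eqref{eq_graded} to $S^{1/2}\Lambda^*$, for which all scales equal $1$.

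Next, every admissible $C$ satisfies $H(\Lambda)\le\tr C$. To see this, choose an orthonormal basis of $E$ whose first $n_k$ vectors span the same space as $N_k$ for each $k$, with $N_k$ as in Lemma \ref{lemma_abel}. Let $\mu_i$ be the diagonal entries of $C$ in this basis. Hadamard's inequality gives
\[
\mu_1\cdots\mu_{n_k}D(N_k)\ge D(C^{1/2}N_k)\ge1,
\]
so Lemma \ref{lemma_abel} applies.

For (1), regard $P$ as a map onto the span of $P\Lambda$. Then $P^\transp$ embeds $(P\Lambda)^*$ into $\Lambda^*$, so $PS_\Lambda P^\transp$ is admissible for $P\Lambda$. For (2), use the chain generated by the initial segments of the basis. Its quotients have rank one and scales $\norm{\tilde b_i}^2$.
\end{proof}

\begin{proposition}\label{prop_contraction}
Let $w\in\Lambda^*\setminus\{0\}$ satisfy $c\coloneqq\scpr{S_\Lambda w,w}<2$. Then $w$ is primitive and
\[
H(\Lambda\cap w^\bot)\le H(\Lambda)-\frac{2-c}{\norm w^2}.
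\]
Equality is possible only if $c=1$.
\end{proposition}

\begin{proof}
We use the canonical filtration. Put $w_k\coloneqq\pi_{E_k}w$, $c_k\coloneqq\lambda_k\norm{w_k}^2$ and $r_k\coloneqq\sum_{j\ge k}\norm{w_j}^2$. Let $p$ be the largest index with $w_p\ne0$. Then $w_p\in N_p/N_{p-1}$. All non-zero vectors of this lattice have squared norm at least $1/\lambda_p$, so $c_p\ge1$. Since $c_p<4$, the vector $w_p$ is primitive in $N_p/N_{p-1}$, and hence $w$ is primitive. If $d_p=1$, then $c_p=1$.

Start from the list in which each $\lambda_k$ occurs $d_k$ times, and modify it as follows:
\begin{itemize}
\item for each $k<p$, multiply one copy of $\lambda_k$ by $r_k/r_{k+1}$;
\item delete one copy of $\lambda_p$ and, if $d_p\ge2$, multiply another one by $c_p$.
\end{itemize}
Let $\mu_1\ge\dots\ge\mu_{n-1}$ be the resulting numbers. We claim that every sublattice $M'$ of $(\Lambda\cap w^\bot)^*=\Lambda^*/\Z w$ satisfies
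\begin{equation}\label{eq_claim}
1/D(M')\le\mu_1\cdots\mu_{\rk M'}.
\end{equation}

Let $M\ni w$ be the preimage of $M'$ in $\Lambda^*$, so that $D(M)=r_1D(M')$. Then
\[
\frac1{D(M')}=\prod_{k<p}\frac{r_k\,D(M^{(k+1)})}{r_{k+1}\,D(M^{(k)})}\cdot\frac{r_p\,D(M^{(p+1)})}{D(M^{(p)})}\cdot\prod_{k>p}\frac{D(M^{(k+1)})}{D(M^{(k)})}.
\]
We bound the factors one by one.

If $k<p$ and $j_k\ge1$, the factor is at most $\lambda_k^{j_k}r_k/r_{k+1}$ by \eqref{eq_graded}. If $k<p$ and $j_k=0$, then the projection $M^{(k)}\to M^{(k+1)}$ is bijective. Its singular values are at most $1$, and it multiplies the squared norm of $w_k+\dots+w_p\in M^{(k)}$ by $r_{k+1}/r_k$. So the factor is at most $1$.

The middle factor is at most $r_p/D(M_p)$, and $M_p$ contains $w_p$. If $j_p=1$, then $M_p=\Z w_p$, and the factor is at most $1$. If $j_p\ge2$, it is at most $c_p\lambda_p^{j_p-1}$. Finally, for $k>p$ the factor is at most $\lambda_k^{j_k}$.

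Thus $1/D(M')$ is bounded by a product of $\rk M-1=\rk M'$ different entries of the modified list. This proves \eqref{eq_claim}.

We now apply Lemma \ref{lemma_abel} to $\Lambda\cap w^\bot$. Since $r_{k+1}\ge r_p\ge1/\lambda_p$ for $k<p$, we get
\[
H(\Lambda\cap w^\bot)\le\sum_i\mu_i=H(\Lambda)+\sum_{k<p}\frac{c_k}{r_{k+1}}+\lambda_p(c_p-2)\le H(\Lambda)-\lambda_p(2-c).
\]
It remains to note that $\lambda_p\norm w^2\ge c_p\ge1$. If $\lambda_p\norm w^2=1$, then $w=w_p$ and $c=1$.
\end{proof}

\section{Extremals of the second moment}\label{sect_extremals}

To combine Propositions \ref{prop_layer} and \ref{prop_contraction}, we need a short dual vector along which the lattice can be deformed in both directions. For our two classes, such a vector is found by averaging.

A \textit{decomposition} of $\Lambda$ is a finite family $\W$ of non-zero vectors of $\Lambda^*$ with weights $t_w\ge0$ such that $\norm x^2=\sum_wt_w\scpr{w,x}^2$ on $E$. We write $|t|\coloneqq\sum_wt_w$. Equivalently, $\sum_wt_www^\transp=I$, so every operator $B$ on $E$ satisfies
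\begin{equation}\label{eq_trace}
\sum_{w\in\W}t_w\scpr{Bw,w}=\tr B.
\end{equation}

\begin{definition}\label{def_classes}
A spanning family $\W\subset\Lambda^*\setminus\{0\}$ is \textit{unimodular} if any $\rk\Lambda$ linearly independent members form a basis of $\Lambda^*$. A lattice is \textit{zonotopal} if it has a decomposition with unimodular $\W$.

Given a basis $b_1,\dots,b_n$ of $\Lambda$ with dual basis $w_1,\dots,w_n$, we call the vectors $w_i$ and $w_i\pm w_j$, $i<j$, the \textit{roots} of this basis.
\end{definition}

The Gram matrix $(q_{ij})$ of the basis is diagonally dominant if and only if $\Lambda$ has a decomposition that consists of roots. In this case, the \textit{reduced decomposition} assigns the weight $|q_{ij}|$ to $w_i+\sgn(q_{ij})w_j$ whenever $q_{ij}\ne0$, and the weight $q_{ii}-\sum_{j\ne i}|q_{ij}|$ to $w_i$. It satisfies
\begin{equation}\label{eq_degree}
\sum_iq_{ii}\le2|t|.
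\end{equation}

\begin{lemma}\label{lemma_closed}
If $\Lambda$ is diagonally dominant and $w$ is a root of a corresponding basis, then $\Lambda\cap w^\bot$ is diagonally dominant. If $\Lambda$ has a unimodular decomposition $(\W,t)$ and $w\in\W$, then $\Lambda\cap w^\bot$ has a unimodular decomposition of total weight at most $|t|$.
\end{lemma}

\begin{proof}
In the first case, $\norm x^2$ is a non-negative combination of the squares $x_i^2$ and $(x_i\pm x_j)^2$ of the coordinates. This property survives the substitutions $x_i=0$ and $x_i=\pm x_j$. In the second case, take the non-zero images of the members of $\W$ in $\Lambda^*/\Z w$, with their old weights. If $n-1$ images are independent, then their preimages together with $w$ form a basis of $\Lambda^*$.
\end{proof}

\begin{lemma}\label{lemma_average}
Let $\Lambda$ have rank $n\ge1$.
\begin{enumerate}
\item For a reduced decomposition, $H(\Lambda)<2|t|$.
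\item For a unimodular decomposition, $12\,\Phi(\Lambda)\le\frac{2n}{n+1}|t|<2|t|$.
\end{enumerate}
\end{lemma}

\begin{proof}
Lemma \ref{lemma_H} and \eqref{eq_degree} give $H(\Lambda)\le\sum_i\norm{\tilde b_i}^2\le\sum_iq_{ii}\le2|t|$. The second inequality is strict unless the basis is orthogonal, and in that case $\sum_iq_{ii}=|t|$. This proves (1).

For (2), we use induction on $n$, starting from $\Phi(\{0\})=0$. All members of $\W$ are primitive. Multiply the inequality of Proposition \ref{prop_layer} by $t_w\norm w^2$ and sum over $w$. By \eqref{eq_trace}, we have $\sum_wt_w\norm w^2=n$ and $\sum_wt_w\E\scpr{w,X}^2=\Phi(\Lambda)$. With Lemma \ref{lemma_closed}, we obtain
\[
(n+1)\Phi(\Lambda)\le\frac{|t|}6+\sum_wt_w\norm w^2\,\Phi(\Lambda\cap w^\bot)\le\frac{|t|}6+n\cdot\frac{n-1}{6n}|t|=\frac n6|t|.\qedhere
\]
\end{proof}

For the flow lattices of graphs, explicit formulas for $\Phi$ were obtained by de Jong and Shokrieh \cite{djs23} and by Zakharov \cite{zak25}. We will only need the bound in Lemma \ref{lemma_average}.

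\begin{proof}[Proof of Theorem \ref{thm_moment}]
We use induction on the rank $n$, the case $n=0$ being trivial. Let $\W\subset\Z^n$ be either the family of roots $e_i$, $e_i\pm e_j$ or a fixed unimodular family. For non-zero $t\in[0,\infty)^\W$, let $\Lambda_t$ be the image of $\Z^n$ under $x\mapsto(\sqrt{t_w}\,\scpr{w,x})_{w\in\W}$. This is a lattice of rank between $1$ and $n$. Every lattice of rank $n$ in the theorem is isometric to one of this form.

We first check that $\Lambda_t$ belongs to the respective class also when its rank is less than $n$. In the unimodular case, let $F$ be the span of the vectors with $t_w>0$. The dual of $\Lambda_t$ can be identified with $\Z^n\cap F$, and these vectors are unimodular in it. In the case of roots, the kernel of the above map is defined by equations $x_i=0$ and $x_i=\pm x_j$. It therefore has a basis of $\{0,\pm1\}$-vectors with disjoint supports. After removing one index from each support, the remaining $e_i$ are mapped to a basis of $\Lambda_t$. Its Gram matrix is a principal submatrix of a diagonally dominant matrix.

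Next, we show that the ratio $12\,\Phi(\Lambda_t)/H(\Lambda_t)$, which is homogeneous of degree zero, attains its supremum $\kappa$. By Fatou's lemma,
\[
\Phi(\Lambda_t)=\int_{[0,1]^n}\inf_{v\in\Z^n}\sum_wt_w\scpr{w,x-v}^2\dint x
\]
is upper semicontinuous in $t$. Given $t$ and $\varepsilon\in(0,1)$, every $t'$ near $t$ satisfies $t'\ge(1-\varepsilon)t$ componentwise. Then $\Lambda_t=P\Lambda_{t'}$ for a linear map with $P^\transp P\preceq(1-\varepsilon)^{-1}I$. By Lemma \ref{lemma_H}, we get $H(\Lambda_{t'})\ge(1-\varepsilon)H(\Lambda_t)$. Hence the ratio is upper semicontinuous, and it has a maximum on the simplex $\{|t|=1\}$.

If a maximizer has rank less than $n$, then $\kappa\le1$ by induction. It therefore suffices to prove the following: if $\kappa\ge1$ and $\Lambda$ is a maximizer of rank $n$, then $\kappa=1$ and $\Lambda$ is rectangular. This also settles the equality case, because once $\kappa\le1$ is known, every lattice with equality is a maximizer.

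Equip $\Lambda$ with its unimodular decomposition or its reduced decomposition, respectively. Since $H(\Lambda)\le12\,\Phi(\Lambda)$, Lemma \ref{lemma_average} and \eqref{eq_trace} give
\[
\sum_wt_w\scpr{S_\Lambda w,w}=H(\Lambda)<2|t|
\]
in both cases. So there is a $w$ with $t_w>0$ and $c\coloneqq\scpr{S_\Lambda w,w}<2$. For small $|s|$, the lattice $\Lambda(s)\coloneqq(I+sww^\transp)^{1/2}\Lambda$ arises by replacing $t_w$ with $t_w+s$, so it belongs to our family. Lemma \ref{lemma_H} yields
\[
12\,\Phi(\Lambda(s))\le\kappa H(\Lambda(s))\le\kappa\big(H(\Lambda)+sc\big),
\]
with equality at $s=0$. By Lemma \ref{lemma_basic}, we obtain the first-order condition
\begin{equation}\label{eq_first_order}
12\,\E\scpr{w,X}^2=\kappa c.
\end{equation}

Put $\Lambda_0\coloneqq\Lambda\cap w^\bot$. By Lemma \ref{lemma_closed}, the induction hypothesis applies to $\Lambda_0$. Using Proposition \ref{prop_layer} with \eqref{eq_first_order}, then the induction hypothesis, and then Proposition \ref{prop_contraction}, we find
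\[
\kappa H(\Lambda)=12\,\Phi(\Lambda)\le12\,\Phi(\Lambda_0)+\frac{2-\kappa c}{\norm w^2}\le H(\Lambda_0)+\frac{2-\kappa c}{\norm w^2}\le H(\Lambda)-\frac{(\kappa-1)c}{\norm w^2}.
\]
It follows that $\kappa=1$ and that equality holds throughout. In particular, $\Lambda_0$ is rectangular and $c=1$, so $\E\scpr{w,X}^2=1/12$.

As $\scpr{w,X}$ is uniformly distributed modulo $1$, this forces $|\scpr{w,X}|\le1/2$ almost surely. With $u\coloneqq w/\norm w^2$, we get $V(\Lambda)\subset V(\Lambda_0)+[-u/2,u/2]$. The two sets have the same volume, so they coincide. The facet in direction $u$ lies in the bisector of $0$ and a lattice vector, and this vector must be $u$. Thus $\Lambda=\Lambda_0\oplus\Z u$ is rectangular.

Conversely, a lattice with an orthogonal basis $b_1,\dots,b_n$ is diagonally dominant and satisfies $12\,\Phi=\sum_i\norm{b_i}^2\ge H$. So equality holds for it.
\end{proof}

\section{Diagonally dominant lattices}\label{sect_dd}

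If $\Lambda$ is not semistable, the trace of the covariance matrix is too large to give a sharp bound on its determinant. We need the partial traces along the canonical filtration as well, and hence Theorem \ref{thm_moment} for each $\Gamma_k$. A general sublattice of a diagonally dominant lattice need not be diagonally dominant. The gap between consecutive scales rules this out for the $\Gamma_k$.

\begin{proposition}\label{prop_gap}
If $\Lambda$ is diagonally dominant, then so is every member of its canonical filtration.
\end{proposition}

\begin{proof}
Fix $0<k<m$, and put $\Gamma\coloneqq\Gamma_k$ and $\lambda\coloneqq\lambda_k$. A non-zero vector of $\Lambda/\Gamma$ projects to a non-zero vector of $\Gamma_{j-1}/\Gamma_j$ for some $j\le k$. A non-zero vector of $\Gamma^*$ projects to a non-zero vector of $N_j/N_{j-1}$ for some $j>k$. By semistability,
\begin{equation}\label{eq_gap}
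\norm v^2\ge\lambda\quad\text{for }v\in(\Lambda/\Gamma)\setminus\{0\},\qquad\norm u^2>1/\lambda\quad\text{for }u\in\Gamma^*\setminus\{0\}.
\end{equation}

We claim that whenever a primitive sublattice $\Gamma\ne\Lambda$ of a diagonally dominant lattice satisfies \eqref{eq_gap}, some root $w$ of the given basis is orthogonal to $\Gamma$. The proposition follows from this. Indeed, $\Lambda\cap w^\bot$ is diagonally dominant by Lemma \ref{lemma_closed}, and \eqref{eq_gap} persists if we replace $\Lambda$ by it. Repeating this step, we arrive at $\Gamma$.

We prove the claim by induction on $n=\rk\Lambda$. It is trivial for $\Gamma=\{0\}$, and in particular for $n=1$.

Suppose first that $\Gamma$ contains a basis vector $b_i$. In coordinates, the squared norm on $\Lambda/\Z b_i$ is obtained by minimizing $\norm x^2$ over $x_i\in\R$. The terms that contain $x_i$ have the form $t_\alpha(x_i-\xi_\alpha)^2$, where each $\xi_\alpha$ is $0$ or $\pm x_j$ for some $j\ne i$. Moreover,
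\[
\min_{x_i}\sum_\alpha t_\alpha(x_i-\xi_\alpha)^2=\frac{\sum_{\alpha<\beta}t_\alpha t_\beta(\xi_\alpha-\xi_\beta)^2}{\sum_\alpha t_\alpha}.
\]
Hence $\Lambda/\Z b_i$ is diagonally dominant with respect to the images of the remaining basis vectors, and its roots are roots of $\Lambda$. The pair $\Gamma/\Z b_i\subset\Lambda/\Z b_i$ satisfies \eqref{eq_gap}, since it has the same quotient and $(\Gamma/\Z b_i)^*\subset\Gamma^*$. By induction, there is a root orthogonal to $\Gamma$.

Now suppose that $\Gamma\ne\{0\}$ contains no basis vector and that no root is orthogonal to $\Gamma$. Let $F\coloneqq\linh\Gamma$ and $d\coloneqq\dim F$. For every root $w$, the projection $\pi_Fw$ is a non-zero vector of $\Gamma^*$. Applying \eqref{eq_trace}, \eqref{eq_gap} and \eqref{eq_degree} to the reduced decomposition, we get
\[
d=\sum_wt_w\norm{\pi_Fw}^2>\frac{|t|}\lambda\ge\frac1{2\lambda}\sum_iq_{ii}.
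\]
On the other hand, the operator $\sum_ib_ib_i^\transp/q_{ii}$ has the same eigenvalues as the matrix $(q_{ij}/q_{ii})$. By Gershgorin's theorem, these are at most $2$. Each $\pi_{F^\bot}b_i$ is a non-zero vector of $\Lambda/\Gamma$, so
\[
2(n-d)\ge\sum_i\frac{\norm{\pi_{F^\bot}b_i}^2}{q_{ii}}\ge\lambda\sum_i\frac1{q_{ii}}.
\]
Multiplying the two estimates and using the Cauchy--Schwarz inequality gives
\[
n^2\le\sum_iq_{ii}\cdot\sum_i\frac1{q_{ii}}<4d(n-d)\le n^2,
\]
a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_dd}]
Let $A\coloneqq\E[XX^\transp]$ be the covariance matrix of $V(\Lambda)$, and let $a_j\coloneqq12\,\E\norm{\pi_{E_j}X}^2$. The span of $\Gamma_k$ is $E_{k+1}\oplus\dots\oplus E_m$, and $\Gamma_k\supset\dots\supset\Gamma_m$ is its canonical filtration. Lemma \ref{lemma_basic}, Proposition \ref{prop_gap} and Theorem \ref{thm_moment} give
\begin{equation}\label{eq_partial}
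\sum_{j>k}a_j\le12\,\Phi(\Gamma_k)\le\sum_{j>k}d_j\lambda_j\qquad\text{for }0\le k<m.
\end{equation}
We multiply \eqref{eq_partial} by $1/\lambda_{k+1}-1/\lambda_k>0$, where $1/\lambda_0\coloneqq0$, and sum over $k$. This yields
\[
\tr\big(12\,S_\Lambda^{-1}A\big)=\sum_j\frac{a_j}{\lambda_j}\le\sum_jd_j=n.
\]
By the inequality between the arithmetic and the geometric mean,
\[
\det(12A)\le\det S_\Lambda=D(\Lambda)=(\vol V(\Lambda))^2,
\]
which is \eqref{eq_conj}. If equality holds, then it also holds in \eqref{eq_partial} for $k=0$, so $\Lambda$ is rectangular by Theorem \ref{thm_moment}. Conversely, the Voronoi cell of a rectangular lattice is a box.
\end{proof}

\section{Zonotopes}\label{sect_zonotopes}

It remains to translate our results to zonotopes. The following lemma is well known (see \cite{erd99}), and we include its short proof.

\begin{lemma}\label{lemma_zonotope}
If $(\W,t)$ is a unimodular decomposition of $\Lambda$, then
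\[
V(\Lambda)=\sum_{w\in\W}t_w[-w/2,w/2].
\]
\end{lemma}

\begin{proof}
Let $Z$ be the zonotope on the right. For $x\in Z$ and $v\in\Lambda$, the numbers $\scpr{w,v}$ are integers, so
\[
\scpr{x,v}\le\frac12\sum_wt_w|\scpr{w,v}|\le\frac12\sum_wt_w\scpr{w,v}^2=\frac{\norm v^2}2.
\]
Thus $Z\subset V(\Lambda)$. Let $\tau\coloneqq\sum_B\prod_{w\in B}t_w$, where $B$ runs through the linearly independent subfamilies of size $n=\rk\Lambda$. Each such $B$ has absolute determinant $D(\Lambda)^{-1/2}$. The volume formula for zonotopes gives $\vol Z=\tau D(\Lambda)^{-1/2}$. The Cauchy--Binet formula, applied to $\sum_wt_www^\transp=I$, gives $\tau=D(\Lambda)$. Hence $\vol Z=\vol V(\Lambda)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_graph}]
The reduced Laplacian $Q\coloneqq\sum_{ij}t_{ij}(e_i-e_j)(e_i-e_j)^\transp$ of $G$ is positive definite and diagonally dominant. It is the Gram matrix of a basis of $\Lambda\coloneqq Q^{1/2}\Z^n$. The vectors $Q^{-1/2}(e_i-e_j)$, with the weights $t_{ij}$, form a decomposition of $\Lambda$. It is unimodular because the incidence matrix of a graph is totally unimodular. By Lemma \ref{lemma_zonotope}, we have $V(\Lambda)=Q^{-1/2}Z(G,t)$, so Theorem \ref{thm_dd} gives \eqref{eq_conj}. Equality holds exactly if $Z(G,t)$ is a parallelepiped. Since the generators are pairwise non-parallel, this means that $G$ has $n$ edges.
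\end{proof}

\begin{proof}[Proof of Corollary \ref{cor_stable}]
Here $H(\Lambda)=n$. The inequality between the arithmetic and the geometric mean and Theorem \ref{thm_moment} give
\[
L_{V(\Lambda)}^2\le\frac{\Phi(\Lambda)}n\le\frac1{12}.
\]
If either quantity equals $1/12$, then $\Lambda$ is rectangular. By semistability, all vectors of an orthogonal basis have length at least $1$. Their lengths have product $1$, so the basis is orthonormal.
\end{proof}

\begin{remark}\label{rem_open}
Propositions \ref{prop_layer} and \ref{prop_contraction} hold for all lattices. The two classes were needed to find a dual vector with $\scpr{S_\Lambda w,w}<2$ at a maximizer, and to stay within the class when passing to $\Lambda\cap w^\bot$. A general lattice need not have such a vector, so Theorem \ref{thm_moment} for all lattices would require a further idea.

For space-filling zonotopes, the only missing step is a substitute for Proposition \ref{prop_gap}. The proof of Theorem \ref{thm_dd} gives \eqref{eq_conj} for $V(\Lambda)$ whenever each member of the canonical filtration of $\Lambda$ is zonotopal or diagonally dominant.
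\end{remark}

\end{document}
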